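# Nonlinear quasimodes near an elliptic closed geodesic, without microlocal analysis

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $(M,g)$ be a closed Riemannian manifold of dimension $d=n+1\ge2$, and let $\Gamma$ be a closed geodesic of length $L$. We use the setting of Albin, Christianson, Marzuola and Thomann [ACMT, §5 and Appendix A]. Thus $\Gamma$ has a tubular neighbourhood, so it is simple. It is also *elliptic*: its linearized Poincaré map has eigenvalues $e^{\pm i\alpha_j}$, where $\alpha_1,\dots,\alpha_n,\pi$ are real and linearly independent over $\mathbb Q$.

Fix $\sigma=\pm1$ and an even integer $p\ge2$. Throughout, $h=L/(2\pi N)$ with $N$ a large integer. Call $s\ge0$ *admissible* if
$$q:=1+p(s-n/4)>0 .$$
The main theorem of [ACMT], Theorem 1.1 there, asserts the following for every admissible $s$.

**Statement (Q).** For all small $h$ there are $\varphi_h\in C^\infty(M)$ and $\lambda(h)\in\mathbb R$ such that:

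1. $\|\varphi_h\|_{H^r}\asymp h^{s-r}$ for every $r\ge0$;
2. for every $\delta>0$, $\varphi_h=O(h^\infty)$ on $\{\operatorname{dist}(\cdot,\Gamma)\ge h^{1/2-\delta}\}$;
3. $-\Delta_g\varphi_h=\lambda(h)\varphi_h-\sigma|\varphi_h|^p\varphi_h+O(h^\infty)$.

We understand $O(h^\infty)$ in every $C^r$ norm.

### Previous work

Linear quasimodes on $\Gamma$ are classical [BB, Ra]. Thomann [Th] constructed nonlinear ones, to every finite order, for the cubic equation on surfaces. He assumed the Diophantine condition
$$|2\pi m+\alpha\cdot k|\ge c|k|^{-\tau}\qquad(m\in\mathbb Z,\ 0\ne k\in\mathbb Z^n)\tag{D}$$
for some $c,\tau>0$. This holds for almost every $\alpha$.

The only general argument I know is that of [ACMT], whose arXiv version I refer to throughout. It uses exotic symbol classes, rescaled wave front sets, Egorov's theorem and the quantum monodromy operator $M(L)$.

That argument does not assume (D), but it has a gap. Section 7.1 of [ACMT] asserts that $(1-M(L))^{-1}$ is bounded on the orthogonal complement of the leading profile. The eigenvalues of $M(L)$ are, up to a common phase, the numbers $e^{-i\alpha\cdot k}$ with $k\in\mathbb N^n$. These are dense in the circle, so no such bound holds. Proposition 4 shows that the transport equation being solved there can have no solution at all.

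### What is proved here

**Theorem 1.** Under (D), statement (Q) holds in every dimension, for every even $p\ge 2$ and every admissible $s$.

The simplified proof is in §§2–3. It uses only Taylor's formula and one explicit orthonormal basis, and it allows arbitrary normal holonomy. It divides by Floquet eigenvalues, as [Th] does. Unlike [Th], it needs no propagator, no regularity theory for the transport equations, and no order-by-order proof that $\lambda$ is real.

The remaining results, which are new as far as I know, concern geodesics that need not satisfy (D). For these, Brouwer's theorem replaces the WKB series.

**Theorem 2.** If $d=2$, then (Q) holds for every elliptic $\Gamma$ and every admissible $s$.

**Theorem 3.** Let $\Gamma$ be elliptic, in any dimension, and let $I$ be a compact interval of admissible exponents. There are sets $I_h\subset I$ with $|I\setminus I_h|\to0$ such that, for any choice of $s_h\in I_h$, (Q) holds with $s_h$ in place of $s$. In particular, for every admissible $s$, (Q) holds with exponent $s+o(1)$.

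**Proposition 4.** There is a surface with an elliptic geodesic for which, with $p=2$, the first nonlinear transport equation (9) has no $L^2$ solution.

**Where this falls short.** If $d\ge3$ and (D) fails, I obtain conclusions 2 and 3 in full, but conclusion 1 only with $h^{s+o(1)-r}$ in place of $h^{s-r}$. I do not prove the exact normalization in that case. Because of the gap above, I know of no valid proof of it.

## 2. A Hermite basis along $\Gamma$

Take Fermi coordinates $(t,x)\in\mathbb R\times\mathbb R^n$ built from a parallel normal frame. The points $(t+L,x)$ and $(t,Ox)$ are identified, where $O$ is the orthogonal holonomy matrix. The standard expansion of the metric [MP, Proposition 2.1] gives
$$g^{00}=1+x\cdot R(t)x+O(|x|^3),\qquad g^{0j}=O(|x|^2),\qquad g^{ij}=\delta^{ij}+O(|x|^2).\tag{1}$$
Here $R$ is real symmetric, and normal Jacobi fields solve $Y''+RY=0$.

Put $Tf(t,z)=f(t+L,O^{-1}z)$. Let $\mathcal S$ be the space of smooth $f$ with $Tf=f$ and all $z^\beta\partial_{t,z}^\gamma f$ bounded. It is closed under products and complex conjugation. The norm $\|\cdot\|$ and the inner product are those of $L^2([0,L]\times\mathbb R^n)$. The operator
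$$D=-2i\partial_t-\Delta_z+z\cdot R(t)z$$
commutes with $T$ and is symmetric on $\mathcal S$.

The following construction is classical [BB, Ha, Ze]. We write $\langle\nu\rangle=(1+|\nu|^2)^{1/2}$.

**Lemma 5.** After changing the signs of some $\alpha_j$, there are $E_0\in\mathbb R$ and an orthonormal basis of functions $e_\nu\in\mathcal S$, indexed by $\nu=(m,k)\in\mathbb Z\times\mathbb N^n$, with
$$De_\nu=(E_0+\mu_\nu)e_\nu,\qquad \mu_\nu=\tfrac2L(2\pi m+\alpha\cdot k).$$
Write $f_\nu=\langle f,e_\nu\rangle$. For $f\in\mathcal S$ and every integer $r\ge0$,
$$\|f\|_r:=\Big(\sum_\nu\langle\nu\rangle^{2r}|f_\nu|^2\Big)^{1/2}\asymp\sum_{|\beta|+|\gamma|+2j\le2r}\|z^\beta\partial_z^\gamma\partial_t^jf\|.\tag{2}$$
Hence $\mathcal S$ consists exactly of the series $\sum f_\nu e_\nu$ with rapidly decreasing coefficients.

*Proof.* The Poincaré map $Y\mapsto OY(\cdot+L)$ preserves the Wronskian $W(Y,Z)=Y\cdot Z'-Y'\cdot Z$, and its eigenvalues are distinct. So its eigenvectors $Y_j,\bar Y_j$ can be labelled and scaled to satisfy
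$$OY_j(t+L)=e^{i\alpha_j}Y_j(t),\qquad W(Y_j,Y_l)=0,\qquad W(\bar Y_j,Y_l)=i\delta_{jl}.$$
Set $A_j=Y_j\cdot\nabla_z-iY_j'\cdot z$. Direct computation gives
$$[D,A_j]=[D,A_j^*]=[A_j,A_l]=0,\qquad [A_j,A_l^*]=\delta_{jl},\qquad TA_jT^{-1}=e^{i\alpha_j}A_j .$$

The matrix $Y=(Y_1,\dots,Y_n)$ satisfies $Y^*Y'-Y'^*Y=i\,\mathrm{Id}$, so it is invertible. The matrix $B=Y'Y^{-1}$ is symmetric, satisfies $B'+B^2+R=0$, and has $\operatorname{Im}B=\frac12(YY^*)^{-1}>0$. Therefore
$$u_0=(2\pi)^{-n/4}(\det Y)^{-1/2}e^{iz\cdot Bz/2}$$
has norm one in $L^2(dz)$ and solves $Du_0=0$ and $A_ju_0=0$ for all $j$. These equations determine $u_0$ up to a constant, so $Tu_0=e^{-i\theta}u_0$ for some real $\theta$.

For each $t$, the functions $u_k=(k!)^{-1/2}(A^*)^ku_0$ are orthonormal in $L^2(dz)$ by the commutation relations. They are complete, because they span all polynomials times a Gaussian. Moreover $Du_k=0$ and $Tu_k=e^{-i(\theta+\alpha\cdot k)}u_k$. So we may take
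$$e_{m,k}=L^{-1/2}e^{i(2\pi m+\theta+\alpha\cdot k)t/L}u_k,\qquad E_0=2\theta/L .$$

The $Y_j,\bar Y_j$ form a basis of Jacobi fields. Hence each $z_j$ and $\partial_{z_j}$ is a combination of the $A_l,A_l^*$ with coefficients smooth in $t$. Every operator on the right of (2) is therefore a sum of terms
$$c(t)(A^*)^\beta A^\gamma D^j\tag{3}$$
with $|\beta|+|\gamma|+2j\le2r$. Each $(A^*)^\beta A^\gamma D^j$ maps the $e_\nu$ to mutually orthogonal functions of norm $O(\langle\nu\rangle^r)$. This bounds the right side of (2) by the left.

For the reverse bound, apply the symmetric operators $D^r$ and $(\sum A_j^*A_j)^r$, whose eigenvalues are $(E_0+\mu_\nu)^r$ and $|k|^r$. The last assertion follows by Sobolev embedding. ∎

## 3. Proof of Theorem 1

### Rescaling

Use a radial cutoff to extend the metric from a small tube to all $x\in\mathbb R^n$, making it Euclidean for large $|x|$. Substitute
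$$x=h^{1/2}z,\qquad \varphi=h^{s-n/4}e^{it/h}v(t,z),\qquad\lambda=h^{-2}+h^{-1}E .$$
The equation $-\Delta_g\varphi=\lambda\varphi-\sigma|\varphi|^p\varphi$ becomes
$$\mathcal R(v,E):=(\mathcal L_h-E)v+\sigma\varepsilon\,\mathcal N(v)=0,\qquad \varepsilon=h^q,\quad\mathcal N(v)=|v|^pv,\tag{4}$$
where $\mathcal L_h=he^{-it/h}(-\Delta_g-h^{-2})e^{it/h}$.

Let $\mathcal A$ be the algebra of differential operators that commute with $T$ and have coefficients smooth in $t$ and polynomial in $z$. By (1), the first-order coefficients of $\Delta_g$ are $O(|x|)$. Taylor's formula therefore gives $P_j\in\mathcal A$, with $P_0=D$, such that
$$\Big\|\Big(\mathcal L_h-\sum_{j<Q}h^{j/2}P_j\Big)f\Big\|_r\le C_{Q,r}\,h^{Q/2}\|f\|_{r+\ell}\tag{5}$$
for all $Q$ and $r$, where $\ell$ depends only on $Q$.

For an integer $J\ge1$, call $(h,s)$ **$J$-good** if there are $v\in\mathcal S$ and $E\in\mathbb C$ with
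$$\tfrac12\le\|v\|\le3,\qquad\|v\|_J\le h^{-1/J},\qquad\|\mathcal R(v,E)\|_J\le h^J.\tag{6}$$

**Lemma 6.** Suppose that $(h,s_h)$ is $J(h)$-good, where $J(h)\to\infty$ and the $s_h$ are admissible and bounded. Then (Q) holds with exponent $s_h$. In particular, (Q) holds for a fixed $s$ if, for each $J$, the pair $(h,s)$ is $J$-good for all small $h$.

*Proof.* Write $s=s_h$ and take $v_h,E_h$ from (6). Every seminorm of $v_h$ in $\mathcal S$ is at most $h^{-o(1)}$. Hence $v_h$ and all its derivatives are $O(h^\infty)$ on $|z|\ge h^{-\delta}$, with any polynomial weight. Define
$$\varphi_h=h^{s-n/4}e^{it/h}\chi(|x|)\,v_h(t,h^{-1/2}x),$$
where $\chi=1$ near $0$ and $\chi$ is supported where the metric was not changed. This is a function on $M$ because $e^{iL/h}=1$. The cutoff contributes only $O(h^\infty)$. So conclusions 2 and 3 hold, with $\lambda$ possibly complex.

The operators $h\partial_t$ and $h\partial_x$ act on $v_h$ as $i+h\partial_t$ and $h^{1/2}\partial_z$. Every resulting term in which $v_h$ is differentiated is $o(1)$, while $\|v_h\|\asymp1$. This proves conclusion 1 for integer $r$. Convexity of $r\mapsto\log\|\varphi_h\|_{H^r}$ then gives both bounds for all $r\ge0$.

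Finally, pair the equation with $\varphi_h$ in $L^2(M)$ and take imaginary parts. This gives $\operatorname{Im}\lambda=O(h^\infty)$, so we may replace $\lambda$ by $\operatorname{Re}\lambda$.

For the last assertion, let $J(h)$ tend to infinity slowly enough. ∎

### The series

Treat $h^{1/2}$ and $\varepsilon$ as independent real variables. Insert
$$v=\sum_{j,l\ge0}h^{j/2}\varepsilon^lv_{jl},\qquad E=\sum_{j,l\ge0}h^{j/2}\varepsilon^lE_{jl},\qquad v_{00}=e_0,\quad E_{00}=E_0$$
into (4). Since $p$ is even, $\mathcal N$ is a polynomial in $v$ and $\bar v$. For $j+l\ge1$, the coefficient of $h^{j/2}\varepsilon^l$ gives the equation
$$(D-E_0)v_{jl}=E_{jl}e_0-F_{jl},$$
where $F_{jl}\in\mathcal S$ is determined by the terms of lower total degree. It is solved by
$$E_{jl}=\langle F_{jl},e_0\rangle,\qquad v_{jl}=-\sum_{\nu\ne0}\frac{\langle F_{jl},e_\nu\rangle}{\mu_\nu}\,e_\nu .\tag{7}$$
By (D), $1/\mu_\nu$ grows at most polynomially. So $v_{jl}\in\mathcal S$ by Lemma 5, and the induction continues.

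Truncate both series at $j+l<Q$. Then $v\to e_0$ in $\mathcal S$ as $h\to0$. By (5), $\mathcal R(v,E)=O(h^{Q\min(q,1/2)})$ in $\mathcal S$. Taking $Q$ large shows that $(h,s)$ is $J$-good for all small $h$. Lemma 6 proves Theorem 1. ∎

## 4. The series can fail without (D)

Let $n=1$ and write $Y=\rho e^{i\vartheta}/\sqrt2$, so that $\vartheta'=\rho^{-2}$. Conjugation by $e^{i\rho'z^2/(2\rho)}$ turns $A^*$ into $e^{-i\vartheta}(z/\rho-\rho\partial_z)/\sqrt2$. If $\psi_k$ denotes the $k$-th normalized Hermite function, it follows that
$$|u_0|=\rho^{-1/2}\psi_0(z/\rho),\qquad u_k=e^{-ik\vartheta}\,u_0\,\frac{\psi_k(z/\rho)}{\psi_0(z/\rho)}.\tag{8}$$
For $p=2$, the first nonlinear transport equation is
$$(D-E_0)v=E_1e_0-\sigma|e_0|^2e_0 .\tag{9}$$

*Proof of Proposition 4.* Let $\varrho(y)=\sum_{j\in\mathbb Z}2^{-|j|}e^{ijy}$, which is positive. For $\alpha\in(1,2)$, define $\vartheta,\rho,L,R$ by
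$$\vartheta(0)=0,\quad\vartheta'=\rho^{-2},\quad\rho=\varrho(2\pi\vartheta/\alpha),\quad\vartheta(L)=\alpha,\quad R=\rho^{-4}-\rho''/\rho .$$
Give a torus a metric equal to $dx^2+(1-R(t)x^2)\,dt^2$ near $x=0$, where $t\in\mathbb R/L\mathbb Z$. The geodesic $x=0$ has the Jacobi field $\rho e^{i\vartheta}/\sqrt2$, with multiplier $e^{i\alpha}$. Here $P_1=0$, so (9) is, up to sign conventions, the equation of order $h^{1/2}$ in [ACMT, §7.3.1].

By (8), the $\nu$-th coefficient of $|e_0|^2e_0$ is
$$F_\nu(\alpha)=\frac1{L^2}\int_{\mathbb R}\psi_0^3\psi_k\,dy\int_0^L\rho^{-1}e^{ik\vartheta-i\mu_\nu t/2}\,dt .$$
This expression is continuous in $\alpha$. The first integral is nonzero for even $k$, by the Hermite generating function and the identity
$$\int e^{-2y^2+2y\xi-\xi^2}dy=\sqrt{\pi/2}\,e^{-\xi^2/2}.$$
At $\alpha=2\pi j/k$ and $\nu=(-j,k)$ we have $\mu_\nu=0$, and the second integral equals
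$$\frac{\alpha}{2\pi}\int_0^{2\pi}\varrho(y)e^{ijy}\,dy\ne0.$$

Hence, for every $k_0$, the set of $\alpha$ such that $|F_\nu|>|\mu_\nu|$ for some $\nu=(m,k)$ with $k\ge k_0$ is open and dense. By Baire's theorem, some $\alpha\notin\pi\mathbb Q$ lies in all these sets. For this $\alpha$ and any $E_1$, an $L^2$ solution of (9) would have $|v_\nu|>1$ for infinitely many $\nu$, which is impossible. ∎

## 5. Reduction to finitely many modes

From now on (D) is not assumed. Fix $J$. Constants may depend on $J$ and on the index of the norm, but not on $h$.

### Products

Let $H=-\Delta_z+|z|^2$. Since $-i\partial_t$ and $H$ commute, (2) is equivalent to $\|\partial_t^rf\|+\|H^rf\|$. By the standard description of the domain of $H^r$, it is also equivalent to
$$\|f\|_{L^2_zH^r_t}+\|f\|_{L^2_tH^{2r}_z}+\|\langle z\rangle^{2r}f\| .$$
Moser's inequality [Ta, Chapter 13] states that $\|fg\|_{H^j}\lesssim\|f\|_\infty\|g\|_{H^j}+\|f\|_{H^j}\|g\|_\infty$. Applying it in $t$ and in $z$ separately, and using Sobolev embedding, we get
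$$\|fg\|_r\lesssim\|f\|_\infty\|g\|_r+\|f\|_r\|g\|_\infty,\qquad\|f\|_\infty\lesssim\|f\|_d .\tag{10}$$
Also $\|\bar f\|_r\asymp\|f\|_r$, by (2).

### Diagonalizing the linear part

We need the formal Birkhoff normal form (compare [Gu, Ze]), which has a short proof here.

Each element of $\mathcal A$ is uniquely a finite sum of terms (3), and their coefficients satisfy
$$c(t+L)=e^{i\alpha\cdot(\beta-\gamma)}c(t).$$
Taking the commutator with $D$ replaces $c$ by $-2ic'$. If $\beta\ne\gamma$, the multiplier is not $1$, so $c$ has a primitive with the same multiplier. If $\beta=\gamma$, then $c$ minus its mean has a periodic primitive.

Thus every element of $\mathcal A$ can be written as $[D,U']-Z'$, where $U'\in\mathcal A$ and $Z'$ is a constant-coefficient combination of the operators $(A^*)^\beta A^\beta D^j$. Such a $Z'$ multiplies $e_\nu$ by a polynomial in $\nu$.

Starting from $U_0=1$ and $Z_0=D$, we can therefore solve
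$$\Big(\sum h^{j/2}P_j\Big)\Big(\sum h^{j/2}U_j\Big)=\Big(\sum h^{j/2}U_j\Big)\Big(\sum h^{j/2}Z_j\Big)$$
order by order, since the equation of order $j$ prescribes $[D,U_j]-Z_j$.

Let $U$ and $Z$ be the sums over $j<2J+2$, and let $\tilde U$ be the same truncation of the formal inverse of $U$. By (5), there is $\ell=\ell(J)\ge1$ such that, for all $r$,
$$\begin{aligned}\|(U-1)f\|_r+\|(\tilde U-1)f\|_r+\|(Z-D)f\|_r&\lesssim h^{1/2}\|f\|_{r+\ell},\\ \|(\mathcal L_hU-UZ)f\|_r+\|(1-U\tilde U)f\|_r&\lesssim h^{J+1}\|f\|_{r+\ell}.\end{aligned}\tag{11}$$
Moreover $Ze_\nu=\zeta(\nu)e_\nu$, where $\zeta$ is an $h$-dependent polynomial of degree at most $\ell$. We do not need $\zeta$ to be real.

### Truncation

Put $\eta_0=1/(4J(J+\ell+dp))$. For a fixed $\eta\in(0,\eta_0]$, set
$$K=h^{-\eta},\qquad r=\lceil2(J+1)/\eta\rceil .$$
Let $\Pi$ be the projection onto the modes with $\langle\nu\rangle\le K$, and put $\mathcal M(w)=\tilde U\mathcal N(Uw)$.

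If $w=\Pi w$ and $\|w\|\le2$, then $\|w\|_\infty\lesssim K^d$ and $\|w\|_{i+\ell}\le K^\ell\|w\|_i$. So (10) and (11) give, for every integer $i\ge0$,
$$\|\mathcal M(w)-\mathcal N(w)\|_i\lesssim h^{1/2}K^{dp+\ell}\|w\|_i\le h^{1/4}\|w\|_i .\tag{12}$$
They also give
$$|\zeta(\nu)-E_0-\mu_\nu|\lesssim h^{1/4}\qquad(\langle\nu\rangle\le K).\tag{13}$$

**Lemma 7.** For small $h$, the pair $(h,s)$ is $J$-good if
$$(Z-E)w+\sigma\varepsilon\,\Pi\mathcal M(w)=0\tag{14}$$
has a solution with $E\in\mathbb C$, $w=\Pi w$, $1\le\|w\|\le2$ and $\|w\|_r\le K^{r/2}$.

*Proof.* Take $v=Uw$. The first two conditions in (6) follow from (11). For the third, write
$$\mathcal R(v,E)=(\mathcal L_hU-UZ)w+\sigma\varepsilon(1-U\tilde U)\mathcal N(Uw)+\sigma\varepsilon U(1-\Pi)\mathcal M(w).$$
In the norm $\|\cdot\|_J$, the first two terms are $O(h^{J+1}K^{J+\ell+dp})$. The third is
$$O\big(K^{J+\ell-r}\|\mathcal M(w)\|_r\big)=O\big(K^{J+\ell+dp-r/2}\big).$$
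All three are $O(h^{J+3/4})$. ∎

To solve (14), choose a base index $\nu_0$ and write $w=e_{\nu_0}+f$ with $f=\Pi f\perp e_{\nu_0}$. Put
$$c=\langle\mathcal M(w),e_{\nu_0}\rangle,\qquad E=\zeta(\nu_0)+\sigma\varepsilon c .$$
The $\nu_0$-component of (14) then holds. Provided the denominators below do not vanish, the other components say
$$f=G\mathcal M(e_{\nu_0}+f),\qquad Ge_\nu=\frac{e_\nu}{c-\sigma(\zeta(\nu)-\zeta(\nu_0))/\varepsilon}.\tag{15}$$
Here we set $Ge_\nu=0$ if $\nu=\nu_0$ or $\langle\nu\rangle>K$.

## 6. Proof of Theorem 3

The first lemma shows that nearly resonant modes hardly feel a localized potential. Let $S_\kappa$ be the projection onto the modes with $0<|\mu_\nu|\le\kappa$.

**Lemma 8.** If $V\in\mathcal S$, then $\|VS_\kappa\|_{L^2\to L^2}\to0$ as $\kappa\to0$.

*Proof.* Let $f$ be a unit vector spanned by modes with $|\mu_{m,k}|\le1$ and $\Lambda\le|k|<2\Lambda$, where $\Lambda\ge1$. Then $\|Df\|\lesssim1$ and $\|zf\|+\|\nabla_zf\|\lesssim\Lambda^{1/2}$.

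Use the Morawetz multiplier $X=2\nabla a\cdot\nabla_z+\Delta a$ with $a=\langle z\rangle$ (compare [LS]). Integration by parts gives
$$2\operatorname{Re}\langle Df,Xf\rangle=\iint\Big(4\,a''\nabla_z f\cdot\nabla_z\bar f-(\Delta^2a+4\nabla a\cdot Rz)|f|^2\Big)\,dz\,dt.$$
The Hessian satisfies $a''\ge\langle z\rangle^{-3}$, so $\|\langle z\rangle^{-3/2}\nabla_zf\|^2\lesssim\Lambda^{1/2}$. For $F=|V|^2f$ it follows that
$$\sum_\nu|k||F_\nu|^2=\sum_j\|A_jF\|^2\lesssim\Lambda^{1/2}.$$
By Cauchy–Schwarz, $\|Vf\|^2=\langle F,f\rangle\lesssim\Lambda^{-1/4}$.

Summing over dyadic $\Lambda$ gives $\|VS_\kappa\|\lesssim\Lambda_\kappa^{-1/8}$, where $\Lambda_\kappa$ is the least $|k|$ occurring in $S_\kappa$. Finally, $\Lambda_\kappa\to\infty$ as $\kappa\to0$. ∎

Put $c_0=\langle\mathcal N(e_0),e_0\rangle>0$ and $\omega_\nu=\zeta(\nu)-\zeta(0)$. We now place the nonlinear frequency shift in a spectral gap. Avoiding small divisors by the choice of frequency is a familiar device; see for example [Ba].

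**Lemma 9.** For small $h$, uniformly in $s\in I$, the pair $(h,s)$ is $J$-good if
$$|\omega_\nu|\notin[c_0\varepsilon/4,\,4c_0\varepsilon]\quad\text{whenever }\langle\nu\rangle\le K.\tag{16}$$

*Proof.* Take $\nu_0=0$ and work in the ball $\|f\|_r\le\rho$. If $\rho$ and $h$ are small, then $|c-c_0|\le c_0/2$. By (16), all entries of $G$ are then at most $4/c_0$ in modulus. By (13), for fixed $\kappa$ the entries with $|\mu_\nu|>\kappa$ are $O(\varepsilon/\kappa)$.

For $V\in\mathcal S$, Lemma 8 and duality now give $\|GV\|_{L^2\to L^2}\to0$ as $h\to0$, uniformly on the ball. The operator $GV$ is uniformly bounded for the norm $\|\cdot\|_{2r}$. By interpolation between weighted $\ell^2$ spaces, its operator norm for $\|\cdot\|_r$ tends to $0$.

By (10) and (12),
$$\mathcal M(e_0+f)=V_0e_0+V_1f+V_2\bar f+O(\rho^2+h^{1/4})\quad\text{in }\|\cdot\|_r,$$
with fixed $V_0,V_1,V_2\in\mathcal S$. Hence
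$$\|G\mathcal M(e_0+f)\|_r\le C\rho^2+o(1).$$
This is at most $\rho$ if first $\rho$ and then $h$ is chosen small. Brouwer's theorem gives a solution of (15), and Lemma 7 applies. ∎

It remains to show that (16) holds for most $s$. Let $\mathbf x(\nu)\in\mathbb Z^b$ be the vector of all monomials of degree at most $\ell$ in $\nu$. Its entries are at most $K^\ell$ in modulus, and $\omega_\nu$ is a linear function of $\mathbf x(\nu)$.

List the indices with $\langle\nu\rangle\le K$ in order of increasing $|\omega_\nu|$. Call an index a *pivot* if its vector is not in the span of the earlier ones. There are at most $b$ pivots.

By Cramer's rule, each $\mathbf x(\nu)$ is a combination of the vectors of the pivots at or before $\nu$, with coefficients at most $b!K^{\ell b}$ in modulus. If $\nu'$ is the last of these pivots, then
$$|\omega_{\nu'}|\le|\omega_\nu|\le b\cdot b!\,K^{\ell b}|\omega_{\nu'}| .$$
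Since $\varepsilon=h^q$ and $K=h^{-\eta}$, condition (16) can fail only for $q$ in at most $b$ intervals, each of length $\ell b\eta+o(1)$.

Take $\eta\le\min(\eta_0,1/(2J\ell b^2))$. For small $h$, the pair $(h,s)$ is then $J$-good for all $s\in I$ outside a set of measure at most $1/J$. Let $J=J(h)\to\infty$ slowly and apply Lemma 6. This proves Theorem 3. ∎

## 7. Proof of Theorem 2

Let $n=1$ and fix $s$ and $J$. When (16) fails, we start from a high Hermite mode instead of $e_0$. It has the same mass as $e_0$ but a small supremum, so the nonlinearity is weaker.

Precisely, the classical bound $\|\psi_k\|_\infty\lesssim\langle k\rangle^{-1/12}$ [Sz, §8.91] and (8) give
$$\|e_{m,k}\|_\infty\lesssim\langle k\rangle^{-1/12}.\tag{17}$$

Put $q'=\min(q,1/4)$, and decrease $\eta_0$ so that $\eta_0\le q'/4$. Let $K_0$ be a fixed negative power of $h$, with exponent so small that the numbers
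$$K^{(i)}=K_0^{100\ell\cdot4^i},\qquad0\le i\le\ell^2,$$
are all at most $h^{-\eta_0}$.

If (16) holds with $K=K_0$, then Lemma 9 applies. Otherwise some $\nu_1\ne0$ with $\langle\nu_1\rangle\le K_0$ has $|\omega_{\nu_1}|\asymp\varepsilon$. By (13), $|\mu_{\nu_1}|\lesssim h^{q'}$. Write $\nu_1=j_1\nu_*$, where $\nu_*=(m_*,k_*)$ is primitive and $1\le j_1,k_*\le K_0$.

**Choosing an isolated mode.** Write
$$P(j)=\omega_{j\nu_*}=\sum_{i=1}^\ell a_ij^i.$$
Since $|P(j_1)|\asymp\varepsilon$, we have $\max|a_i|\gtrsim\varepsilon K_0^{-\ell}$.

Consider the $x\ge1$ for which two nonzero terms $|a_i|x^{i-1}$ are within a factor $2\ell^2$ of each other. They lie in fewer than $\ell^2$ intervals, each with ratio of endpoints at most $4\ell^4$. For small $h$, each such interval meets at most one of the ranges $[(K^{(i)})^{1/3},K^{(i)}]$. Choose $K=K^{(i)}$ whose range meets none of them, and put
$$j_0=\lceil K^{1/3}\rceil,\qquad\nu_0=j_0\nu_*.$$
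Only finitely many exponents $\eta$ arise in this way, so the estimates of §5 are uniform.

Let $0\le j\le K$ with $j\ne j_0$, and put $x=\max(j,j_0)$. The quotient $(j^i-j_0^i)/(j-j_0)$ lies between $x^{i-1}$ and $\ell x^{i-1}$. One term of the difference quotient of $P$ therefore dominates, and
$$|P(j)-P(j_0)|\ge\tfrac12\max_i|a_i|\,|j-j_0|\gtrsim\varepsilon K_0^{-\ell}|j-j_0| .$$

Next suppose that $\langle\nu\rangle\le K$ and that $\nu-\nu_0=(m,k)$ is not in $\mathbb Z\nu_*$. Extending $\mu$ linearly to $\mathbb Z^2$, we have
$$|k_*\mu_{m,k}-k\mu_{\nu_*}|=\tfrac{4\pi}L|k_*m-km_*|\ge\tfrac{4\pi}L,\qquad k\mu_{\nu_*}=o(1).$$
With (13), this gives $|\zeta(\nu)-\zeta(\nu_0)|\gtrsim1/K_0$. Combining the two cases,
$$\sum_{\nu\ne\nu_0,\ \langle\nu\rangle\le K}\frac{\varepsilon^2}{|\zeta(\nu)-\zeta(\nu_0)|^2}\lesssim K_0^{2\ell}+\varepsilon^2K_0^2K^2\lesssim K_0^{2\ell}.\tag{18}$$

**The fixed point.** Put $y=K^{-1/36}$. Then $K_0^\ell y\to0$ and $h^{1/4}\le y^2$. Consider the compact convex set of $f=\Pi f\perp e_{\nu_0}$ with
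$$\sum_\nu|f_\nu|\le y,\qquad\|f\|_r\le\langle\nu_0\rangle^r .$$
By (17), $w=e_{\nu_0}+f$ satisfies $\|w\|_\infty\lesssim y$. So (10) and (12) give
$$\|\mathcal M(w)\|\lesssim y^2,\qquad\|\mathcal M(w)\|_r\lesssim y^2\langle\nu_0\rangle^r .$$

In particular $|c|\lesssim y^2=o(K_0^{-\ell})$. By (18), the entries of $G$ then have $\ell^2$ norm $O(K_0^\ell)$. Hence
$$\sum_\nu|(G\mathcal M(w))_\nu|\lesssim K_0^\ell y^2=o(y),\qquad\|G\mathcal M(w)\|_r=o(\langle\nu_0\rangle^r).$$
The map in (15) therefore preserves the set, and Brouwer's theorem gives a fixed point. It satisfies $1\le\|w\|\le2$ and $\|w\|_r\le2\langle\nu_0\rangle^r\le K^{r/2}$, so Lemma 7 applies.

In both cases $(h,s)$ is $J$-good for all small $h$. Lemma 6 proves Theorem 2. ∎
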